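\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\ddbar}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of equivariant CR embeddings]{A short proof of the stability of
equivariant embeddings of CR manifolds with circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hsiao, Li and Marinescu showed that equivariant embeddings of high weight of a
compact strictly pseudoconvex CR manifold with transversal circle action persist
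under invariant deformations of the CR structure. We derive their theorem from
one integration by parts on functions and the regularity theorem for a scalar
elliptic operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

A compact strictly pseudoconvex CR manifold $X$ of dimension five or more can be
realized in some $\C^N$, by a theorem of Boutet de Monvel \cite{BdM75}. In
dimension three this fails, already for small perturbations of the sphere
\cite{Ro65,BE90}. A transversal CR circle action restores embeddability
\cite{Ep92,Le92}. Herrmann, Hsiao and Li \cite{HHL17} showed that the embedding
can then be built from CR functions of arbitrarily high weight for the action.

Given an embedding, one may ask whether it is stable, that is, whether nearby CR
structures have nearby embeddings. In dimension at least five, Tanaka \cite{T75}
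answered this positively for families along which the first Kohn--Rossi
cohomology has constant dimension; see also Huang, Luk and Yau \cite{HLY06}. In
dimension three there are positive results of Burns and Epstein \cite{BE90},
Epstein \cite{Ep92} and Lempert \cite{Le94}, while Catlin and Lempert \cite{CL92}
found unstable embeddings of circle bundles.

For manifolds with circle action, Hsiao, Li and Marinescu
\cite[Theorem 1.1]{HLM18} proved stability in high weight. Their argument starts
from the Tanaka--Webster connection and Tanaka's Weitzenb\"ock formula for
$(0,q)$-forms. It continues with Hodge theory and a simultaneous vanishing
theorem for the Fourier components of Kohn--Rossi cohomology, then with uniform
Sobolev bounds for the partial inverses of the Kohn Laplacians, and arrives at
the convergence of the Szeg\H{o} kernels. The purpose of this note is to give a
proof that needs none of these steps.

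We now state the theorem; the terminology is explained in Section~\ref{s-setup}.
Let $T$ generate the action, and let $H^0_{b,m}(X)$ be the space of smooth CR
functions $u$ with $Tu=imu$. For a deformed structure $J_t$ the corresponding
space is $H^0_{t,b,m}(X)$.

\begin{theorem}\label{t-main}
Let $(X,HX,J)$ be a compact strictly pseudoconvex CR manifold of dimension
$2n-1\geq3$, on which $S^1$ acts by a locally free transversal CR action. There is
a positive integer $m_0$, depending only on $(X,HX,J)$ and the action, with the
following property. Let $\{J_t\}$ be an $S^1$-invariant deformation of $J$, and
let $\Phi=(\Phi_1,\ldots,\Phi_N):(X,HX,J)\to\C^N$ be a CR embedding with
$\Phi_j\in H^0_{b,m_j}(X)$ and $m_j>m_0$ for all $j$. Then for small $|t|$ there
are $S^1$-equivariant CR embeddings
\[
\Phi_t=(\Phi_{t,1},\ldots,\Phi_{t,N}):(X,HX,J_t)\to\C^N,
\qquad \Phi_{t,j}\in H^0_{t,b,m_j}(X),
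\]
such that $\norm{\Phi_t-\Phi}_{C^k(X,\C^N)}\to0$ as $t\to0$, for every $k\geq0$.
\end{theorem}

The proof rests on the inequality
$\norm{\Box_tu}^2\geq(m-m_0)\norm{\ddbar_tu}^2$ for \emph{functions} $u$ of weight
$m$. We obtain it by commuting vector fields in a Parseval frame of the deformed
structure. By the Cauchy--Schwarz inequality, it places every $f$ of high weight
within $L^2$ distance $\norm{\ddbar_tf}$ of a CR function for $J_t$, and
ellipticity turns this into smooth convergence.

The ingredients have well-known sources. The integration by parts is that of
Morrey, Kohn and H\"ormander, and Lemma~\ref{l-approx} is a form of H\"ormander's
duality argument \cite{Ho65}. A spectral gap growing linearly in $m$ is familiar
for powers of a positive line bundle \cite{BV89}. The closest precedent for our
strategy is the work of Chanillo, Chiu and Yang \cite{CCY12}, which builds on
\cite{BE90}. They deduce a uniform gap, and from it stability, from a Bochner
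formula on functions in dimension three, assuming a nonnegative Paneitz operator
and a positive Yamabe constant; see \cite{LSW15} for such formulas in higher
dimensions. Here the positivity comes from the weight instead, as it does in
\cite{HLM18}. We also take from \cite{HLM18} the use of the elliptic operator
$\Box_t-T^2$, and the maps $\Phi_t$ turn out to be the ones constructed there.
What this note adds is the direct route to their convergence.

Section~\ref{s-prelim} fixes the notation and the frames. The inequality is
proved in Section~\ref{s-estimate}, the CR functions are deformed in
Section~\ref{s-functions}, and Theorem~\ref{t-main} follows in
Section~\ref{s-embedding}.

\section{Preliminaries}\label{s-prelim}

\subsection{Set up and terminology}\label{s-setup}
Throughout, $X$ is a compact manifold without boundary of dimension $2n-1\geq3$,
and $HX\subset TX$ is a subbundle of rank $2n-2$. A CR structure is an
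endomorphism $J$ of $HX$ with $J^2=-1$ whose $(-i)$-eigenbundle
$T^{0,1}X\subset\C HX$ is closed under Lie brackets. A CR function is a function
annihilated by $T^{0,1}X$, and a CR embedding is a smooth embedding into $\C^N$
whose components are CR functions. An $S^1$-action with generator $T$ is CR if it
preserves $T^{0,1}X$, or equivalently if
$[T,\Gamma(T^{0,1}X)]\subset\Gamma(T^{0,1}X)$. It is transversal if
$TX=\mathbb RT\oplus HX$.

Fix such an action, and define the real $1$-form $\omega_0$ by $\omega_0(T)=1$ and
$\omega_0|_{HX}=0$. For sections $Y,Z$ of $\C HX$ put
\begin{equation}\label{e-levi}
\langle Y,Z\rangle=i\,d\omega_0(Y,\ol Z)=-i\,\omega_0([Y,\ol Z]).
\end{equation}
This Hermitian form does not involve $J$. With the sign convention of
\cite{HLM18}, strict pseudoconvexity means that it is positive definite on
$T^{0,1}X$.

We write $(\,\cdot\,|\,\cdot\,)$ and $\norm{\cdot}$ for the $L^2$ product and norm
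given by the volume form $\omega_0\wedge(d\omega_0)^{n-1}$. The formal adjoint of
a complex vector field $Y$ is
\begin{equation}\label{e-adjoint}
Y^*=-\ol Y-\dive\ol Y.
\end{equation}
The action preserves $\omega_0$, hence also \eqref{e-levi} and the volume form.
For $m\in\mathbb Z$ let $C^\infty_m(X)=\{u\in C^\infty(X):Tu=imu\}$, and let
$L^2_m(X)$ be its closure in $L^2(X)$. The orthogonal projection onto $L^2_m(X)$
is
\[
(\Pi_mu)(x)=\frac1{2\pi}\int_0^{2\pi}e^{-im\theta}u(e^{i\theta}x)\,d\theta,
\]
and it maps $C^\infty(X)$ to $C^\infty_m(X)$.

\begin{definition}
An \emph{$S^1$-invariant deformation} of $J$ is a smooth family $\{J_t\}$ of CR
structures on $HX$, defined for $t$ near $0\in\mathbb R$, such that $J_0=J$ and
the action is CR for each $J_t$. We denote the $(-i)$-eigenbundle of $J_t$ by
$T^{0,1}_tX$.
\end{definition}

Of the dependence on $t$ we shall use only that $J_t\to J$ in $C^\infty$ as
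$t\to0$.

\subsection{Parseval frames}\label{s-frames}
Choose a finite open cover $\{U_a\}$ of $X$, frames $\{e_{a,\alpha}\}_\alpha$ of
$T^{0,1}X$ over $U_a$, and real functions $\chi_a\in C^\infty_c(U_a)$ with
$\sum_a\chi_a^2=1$. These choices are made once, before any deformation is given.

Now let $\{J_t\}$ be an $S^1$-invariant deformation. The projections
$\pi_t=\frac12(1+iJ_t):\C HX\to T^{0,1}_tX$ converge to $\pi_0$ in $C^\infty$. By
compactness, for small $|t|$ the map $\pi_t:T^{0,1}X\to T_t^{0,1}X$ is an
isomorphism and \eqref{e-levi} is positive definite on $T^{0,1}_tX$. We consider
only such $t$, and write $|Y|^2=\langle Y,Y\rangle$ for $Y\in T_t^{0,1}X$.

The Gram--Schmidt process turns $\{\pi_te_{a,\alpha}\}_\alpha$ into an orthonormal
frame $\{e^t_{a,\alpha}\}_\alpha$ of $T^{0,1}_tX$ over $U_a$. List the global
vector fields $\chi_ae^t_{a,\alpha}$ as $L_1,\ldots,L_\nu$, omitting $t$ from the
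notation. Their number does not depend on $t$, and as $t\to0$ they converge in
$C^\infty$ to their values at $t=0$. They need not be $S^1$-invariant. Since
$\sum_a\chi_a^2=1$, we have $|L_j|\leq1$ and
\begin{equation}\label{e-parseval}
Y=\sum_j\langle Y,L_j\rangle L_j\qquad\text{for all }Y\in T^{0,1}_tX.
\end{equation}
For a function $u$, let $\ddbar_tu$ be the restriction of $du$ to $T^{0,1}_tX$.
Its pointwise norm as a linear functional satisfies
\begin{equation}\label{e-dbar}
|\ddbar_tu|^2=\sum_j|L_ju|^2,\qquad
|Yu|\leq|Y|\,|\ddbar_tu|\quad\text{for }Y\in T^{0,1}_tX.
\end{equation}

\subsection{The Kohn Laplacian on functions}\label{s-kohn}
Put $\Box_t=\sum_jL_j^*L_j$, so that $(\Box_tu\,|\,u)=\norm{\ddbar_tu}^2$. This
quadratic form is $S^1$-invariant, because $T^{0,1}_tX$, its metric and the volume
form are. Hence $\Box_t$ commutes with the action, and so with every $\Pi_m$.

The operator $\Box_t-T^2$ is elliptic. Indeed, its principal symbol at a real
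covector $\xi$ is $\sum_j|\xi(L_j)|^2+\xi(T)^2$, and the vectors
$L_j,\ol L_j,T$ span $\C TX$. We use the following textbook result, in which
$\norm{\cdot}_s$ is the Sobolev norm of order $s$.

\begin{theorem}[{\cite[Chapter 5, \S11]{Tay11}}]\label{t-elliptic}
Let $E$ be a scalar elliptic differential operator of order two with smooth
coefficients on $X$. Every distribution solution of $Ew=0$ is smooth, and for each
integer $s\geq0$ there is a constant $C_s$ such that
\[
\norm{w}_{s+2}\leq C_s\big(\norm{Ew}_s+\norm{w}\big),\qquad w\in C^\infty(X).
\]
\end{theorem}

\section{A uniform estimate for $S^1$-invariant deformations}\label{s-estimate}

\begin{theorem}\label{t-estimate}
There is a positive integer $m_0$ such that, for every $S^1$-invariant deformation
$\{J_t\}$ of $J$, there is $\delta_0>0$ with
\begin{equation}\label{e-estimate}
\norm{\Box_tu}^2\geq(m-m_0)\norm{\ddbar_tu}^2
\qquad\text{for all }|t|<\delta_0,\ m\in\mathbb Z,\ u\in C^\infty_m(X).
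\end{equation}
\end{theorem}

\begin{proof}
We first record the commutators. By integrability and invariance, $[L_j,L_k]$ and
$[T,L_j]$ are sections of $T^{0,1}_tX$. By \eqref{e-levi}, the vector field
$-[L_k,\ol L_j]+i\langle L_k,L_j\rangle T$ is annihilated by $\omega_0$. It
therefore equals $Y_{jk}-\ol Z_{jk}$ for unique
$Y_{jk},Z_{jk}\in\Gamma(T^{0,1}_tX)$. Using \eqref{e-adjoint}, we get
\begin{equation}\label{e-comm}
[L_k,L_j^*]=-i\langle L_k,L_j\rangle T+Y_{jk}+Z_{jk}^*+c_{jk},
\end{equation}
where $c_{jk}$ is the function $\dive\ol Z_{jk}-L_k(\dive\ol L_j)$. Let $K_t$ be
the largest value taken on $X$ by any of
\[
|[L_j,L_k]|,\quad |[T,L_j]|,\quad |Y_{jk}|,\quad |Z_{jk}|,\quad |c_{jk}|.
\]
Since $\pi_t$ and the $L_j$ converge in $C^\infty$, we have $K_t\to K_0$. Choose
$\delta_0$ so that $K_t\leq K_0+1$ for $|t|<\delta_0$. Put $M=\nu^2(K_0+1)$, and
let $m_0$ be an integer with $m_0\geq\frac94M^2+2M$. These two numbers do not
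depend on the deformation.

Let $u\in C^\infty_m(X)$, and set
\[
v_j=L_ju,\qquad A^2=\sum_j\norm{v_j}^2=\norm{\ddbar_tu}^2,\qquad
B^2=\sum_{j,k}\norm{L_kv_j}^2=\sum_j\norm{\ddbar_tv_j}^2.
\]
Integration by parts gives
\begin{equation}\label{e-parts}
\norm{\Box_tu}^2=\sum_{j,k}(L_kL_j^*v_j\,|\,v_k)
=\sum_{j,k}(L_kv_j\,|\,L_jv_k)+\sum_{j,k}([L_k,L_j^*]v_j\,|\,v_k).
\end{equation}
In the first sum on the right we substitute $L_jv_k=L_kv_j+[L_j,L_k]u$. In the
second we substitute \eqref{e-comm} and use
\[
-iTv_j=mv_j-i[T,L_j]u,\qquad \sum_j\langle L_k,L_j\rangle v_j=v_k,
\]
the latter being \eqref{e-parseval} for $Y=L_k$. The result is
\[
\norm{\Box_tu}^2=B^2+mA^2+\sum_{j,k}R_{jk},
\]
where
\begin{align*}
R_{jk}={}&(L_kv_j\,|\,[L_j,L_k]u)+(Y_{jk}v_j\,|\,v_k)+(v_j\,|\,Z_{jk}v_k)\\
&+(c_{jk}v_j\,|\,v_k)-i\big(\langle L_k,L_j\rangle[T,L_j]u\,\big|\,v_k\big).
\end{align*}
By \eqref{e-dbar} and $|\langle L_k,L_j\rangle|\leq1$, each of the first three
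terms has modulus at most $K_tAB$, and each of the last two at most $K_tA^2$.
There are $\nu^2$ pairs $(j,k)$, so
\[
\norm{\Box_tu}^2\geq B^2-3MAB+(m-2M)A^2
\geq\Big(m-\tfrac94M^2-2M\Big)A^2\geq(m-m_0)A^2.\qedhere
\]
\end{proof}

\section{Stability of the Fourier components of CR functions}\label{s-functions}

Let $m_0$ and $\delta_0$ be as in Theorem~\ref{t-estimate}. We fix an integer
$m>m_0$ and work with the elliptic operators $E_t=\Box_t-T^2-m^2$. Note that $E_t$
annihilates $H^0_{t,b,m}(X)$.

\begin{theorem}\label{t-functions}
For every $f\in H^0_{b,m}(X)$ there are $f_t\in H^0_{t,b,m}(X)$, $|t|<\delta_0$,
such that $f_t\to f$ in $C^\infty(X)$ as $t\to0$.
\end{theorem}

We begin with the approximation in $L^2$.

\begin{lemma}\label{l-approx}
For $|t|<\delta_0$ and $f\in C^\infty_m(X)$ there is $f_t\in H^0_{t,b,m}(X)$ with
$\norm{f-f_t}\leq\norm{\ddbar_tf}$.
\end{lemma}

\begin{proof}
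Let $r$ be the orthogonal projection of $f$ onto the closure of
$\Box_tC^\infty_m(X)$ in $L^2_m(X)$, and put $f_t=f-r$. For $u\in C^\infty_m(X)$,
the Cauchy--Schwarz inequality and \eqref{e-estimate} give
\[
|(f\,|\,\Box_tu)|=\Big|\sum_j(L_jf\,|\,L_ju)\Big|
\leq\norm{\ddbar_tf}\,\norm{\ddbar_tu}\leq\norm{\ddbar_tf}\,\norm{\Box_tu}.
\]
Letting $\Box_tu$ tend to $r$, we find
$\norm{r}^2=(f\,|\,r)\leq\norm{\ddbar_tf}\,\norm{r}$, which is the required bound.

It remains to see that $f_t$ is a smooth CR function for $J_t$. It lies in
$L^2_m(X)$ and is orthogonal to $\Box_tC^\infty_m(X)$. Hence, for every
$\varphi\in C^\infty(X)$,
\[
(f_t\,|\,\Box_t\varphi)=(f_t\,|\,\Pi_m\Box_t\varphi)
=(f_t\,|\,\Box_t\Pi_m\varphi)=0.
\]
Thus $\Box_tf_t=0$ and $Tf_t=imf_t$ as distributions, and so $E_tf_t=0$. By
Theorem~\ref{t-elliptic}, $f_t$ is smooth. Finally
$\norm{\ddbar_tf_t}^2=(\Box_tf_t\,|\,f_t)=0$.
\end{proof}

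\begin{proof}[Proof of Theorem~\ref{t-functions}]
Take $f_t$ from Lemma~\ref{l-approx}, and fix $s\geq0$. The coefficients of $E_t$
converge in $C^\infty$ to those of $E_0$, so the norm $\varepsilon_t$ of
$E_0-E_t:H^{s+2}(X)\to H^s(X)$ tends to $0$. Since $E_0f=E_tf_t=0$, we have
$E_0(f_t-f)=(E_0-E_t)f_t$. Theorem~\ref{t-elliptic} for the single operator $E_0$
then gives
\[
\norm{f_t-f}_{s+2}\leq
C_s\big(\varepsilon_t\norm{f_t-f}_{s+2}+\varepsilon_t\norm{f}_{s+2}
+\norm{\ddbar_tf}\big).
\]
As soon as $C_s\varepsilon_t\leq\frac12$, it follows that
\begin{equation}\label{e-rate}
\norm{f_t-f}_{s+2}\leq2C_s\big(\varepsilon_t\norm{f}_{s+2}+\norm{\ddbar_tf}\big).
\end{equation}
The right side tends to $0$, because $\norm{\ddbar_tf}\to\norm{\ddbar_0f}=0$.
Since $s$ is arbitrary, Sobolev's inequality yields $f_t\to f$ in $C^\infty(X)$.
\end{proof}

\section{Stability of the equivariant embedding}\label{s-embedding}

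\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $m_0$ be the integer of Theorem~\ref{t-estimate}. Applied to each component of
$\Phi$, Theorem~\ref{t-functions} gives $\Phi_{t,j}\in H^0_{t,b,m_j}(X)$ with
$\Phi_{t,j}\to\Phi_j$ in $C^\infty(X)$. The map
$\Phi_t=(\Phi_{t,1},\ldots,\Phi_{t,N})$ is CR for $J_t$. It is equivariant, since
$\Phi_{t,j}(e^{i\theta}x)=e^{im_j\theta}\Phi_{t,j}(x)$. The embeddings of a compact
manifold form an open set in the $C^1$ topology
\cite[Chapter 2, Theorem 1.4]{Hi76}, so $\Phi_t$ is an embedding for small $|t|$.
\end{proof}

\begin{remark}
The function $r$ in Lemma~\ref{l-approx} is orthogonal to $H^0_{t,b,m}(X)$, so
$f_t$ is the Szeg\H{o} projection of $f$. Thus $\Phi_t$ is the map considered in
\cite[Section 5]{HLM18}. For a smooth family $\{J_t\}$ the right side of
\eqref{e-rate} is $O(|t|)$, so the proof also gives
$\norm{\Phi_t-\Phi}_{C^k(X,\C^N)}=O(|t|)$ for every $k$.
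\end{remark}

\end{document}
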